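\documentclass[12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Two Rank-Based Brownian Particles with Skew-Elastic Collisions:
An Elementary Proof of Strong Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fernholz, Ichiba and Karatzas on two
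Brownian particles that receive their drifts and dispersions by rank and
interact through collision local times. The theorem identifies the parameters
for which the equations of motion are well posed, and provides a pathwise
unique, strong solution for all of them. Degenerate dispersions and perfect
reflection are included.

The proof rests on one estimate, obtained by applying It\^o's formula to the
Euclidean norm of a pair of approximate solutions. Strong existence, pathwise
uniqueness and uniqueness in distribution all follow from it. There is no need
for a preliminary weak solution, a change of measure, or the theorems of Nakao,
Le Gall and Yamada--Watanabe.
\end{abstract}

\section{Introduction}

Consider two particles $X_1(\cdot)$, $X_2(\cdot)$ on the line. Whichever is ahead
moves with drift $-h\le 0$ and dispersion $\rho\ge0$, and the other with drift
$g\ge0$ and dispersion $\sigma\ge0$, where
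\[
\lambda:=g+h>0\,,\qquad \rho^2+\sigma^2=1\,.
\]
When they meet, both are displaced in proportion to the right and left local
times $L_+(\cdot)$, $L_-(\cdot)$ at the origin of their difference
$Y(\cdot):=X_1(\cdot)-X_2(\cdot)$. Thus $X=(X_1,X_2)$ starts at a given point
$(x_1,x_2)\in\R^2$ and obeys
\begin{align}
\de X_1&=\I{Y>0}\big(-h\,\de t+\rho\,\de B_1\big)+\I{Y\le0}\big(g\,\de t+\sigma\,\de B_1\big)
\notag\\
&\qquad+\tfrac12(1-\zeta_1)\,\de L_++\tfrac12(1-\eta_1)\,\de L_-\,,\label{X1}\\[3pt]
\de X_2&=\I{Y>0}\big(g\,\de t+\sigma\,\de B_2\big)+\I{Y\le0}\big(-h\,\de t+\rho\,\de B_2\big)
\notag\\
&\qquad+\tfrac12(1-\zeta_2)\,\de L_++\tfrac12(1-\eta_2)\,\de L_-\label{X2}
\end{align}
for real constants $\zeta_i$, $\eta_i$. Here $B=(B_1,B_2)$ is a planar Brownian
motion on a filtered probability space satisfying the usual conditions, and
$X$ is required to be a continuous semimartingale on that space. The system is
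called \emph{well posed} if it has a solution on some such space and all
solutions have the same distribution. A solution is \emph{strong} if it is
adapted to the augmented filtration $\mathbf F^B$ generated by $B$. We set
\[
\zeta:=1+\frac{\zeta_1-\zeta_2}{2}\,,\qquad \eta:=1-\frac{\eta_1-\eta_2}{2}\,,
\]
and single out the conditions
\begin{equation}\label{cond}
\zeta+\eta\ne0\,,\qquad 0\le\alpha:=\frac{\eta}{\zeta+\eta}\le1\,.
\end{equation}

\subsection{Preview}

The main result of \textsc{Fernholz, Ichiba \& Karatzas}
\cite[Theorems 4.1, 4.2 and Proposition 6.1]{FIK} is that \emph{the system
\eqref{X1}, \eqref{X2} is well posed if and only if \eqref{cond} holds, and that
it then has a pathwise unique, strong solution.} We prove this as
Theorem~\ref{main} and Proposition~\ref{nec}.

Section \ref{secA} reduces the system, for $0<\alpha<1$, to a scalar It\^o
equation whose coefficients jump at the origin. Two solutions $Z_1$, $Z_2$ of
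this equation move in parallel unless they lie on opposite sides of the origin.
The difficulty is to bound the integral of $1/|Z_1-Z_2|$ over those times. Our
observation is that, at those times, \emph{the second-order term in It\^o's
formula for $(Z_1^2+Z_2^2)^{1/2}$ is at least a constant multiple of
$1/|Z_1-Z_2|$.} The expected integral is therefore controlled by the first moments of
$Z_1$ and $Z_2$. The same computation works when the jump is smoothed out, so it
also shows that the solutions of Lipschitz equations converge. Section
\ref{secS} uses this to construct the solution, and completes the proof.

Section \ref{secX}, on which the main result does not depend, treats the two
auxiliary systems that also appear in \cite[Theorem 4.1]{FIK}. Two side
assertions of \cite{FIK} need to be qualified at extreme values of the
parameters; see Remarks \ref{remF} and \ref{remV}.

\subsection{Extant Work}

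The equation for $Y$ is a skew version of the perturbed \textsc{Tanaka} equation,
for which pathwise uniqueness is due to \textsc{Prokaj} \cite{P}; see also
\textsc{Le Jan \& Raimond} \cite{LR}. \textsc{Fernholz et al.}
\cite[Theorem 8.1]{FIKP} found a shorter proof by the method of
\textsc{Le Gall} \cite{LG}. One mollifies the discontinuous coefficient,
introduces the semimartingales $(1-u)Z_1+uZ_2$ for $0\le u\le1$, and bounds their
local times uniformly in $u$ and in the level. The occupation density formula
and a passage to the limit give the integrability mentioned above.
Right-continuity of local time in the level then shows that $Z_1-Z_2$ has no
local time at the origin.

The proof in \cite{FIK} first establishes weak existence and uniqueness, using
the theorem of \textsc{Nakao} \cite{N}. It then combines the method just
described with a change of measure, a formula of \textsc{Ouknine \& Rutkowski}
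\cite{OR} for the local time of a maximum, and the theorem of \textsc{Yamada \&
Watanabe} \cite{YW}. The shortest route known to us, and the closest to ours, is
that of \textsc{Hajri \& Raimond} \cite[section 4.2]{HR} and \textsc{Borga}
\cite[section 2.1]{B} for the driftless scalar equation. They remove the
skewness by a change of scale, but still need a weak solution, the local time
argument and the \textsc{Yamada--Watanabe} theorem. Related results are in
\textsc{Ichiba \& Karatzas} \cite{IK}. \textsc{Atar \& Budhiraja} \cite{AB} give
a concise treatment of weak solutions for equal dispersions.

Several of our ingredients are borrowed. The passage to the difference, the
relation $\zeta L_+=\eta L_-$ and the use of reflection for $\alpha\in\{0,1\}$
come from \cite{FIK}, and are derived afresh here. The piecewise linear scale
is that of \textsc{Harrison \& Shepp} \cite{HS}. Test functions with second
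derivative of order $1/|x|$ go back to \cite{YW}. \textsc{Champagnat \& Jabin}
\cite{CJ} use logarithmic functionals to show directly that regularized
solutions form a Cauchy sequence, and \textsc{Ngo \& Taguchi} \cite{NT} use the
functions of \cite{YW} to estimate approximation errors for discontinuous
dispersions. What we have not found elsewhere is the use of the Euclidean norm
in Proposition~\ref{key}, which replaces the local time argument. It is tailored
to a single jump, whereas \cite{LG} and \cite{FIKP} allow coefficients of
finite variation.

\section{On Semimartingale Local Time}

For a continuous semimartingale $Y$, the local times $L_+=L^Y$ and $L_-=L^{-Y}$
are normalized, as in \cite{FIK}, by the \textsc{Tanaka} formulae
\begin{equation}\label{tan}
\de Y^+=\I{Y>0}\,\de Y+\de L_+\,,\qquad \de Y^-=-\I{Y<0}\,\de Y+\de L_-\,.
\end{equation}
They are continuous and nondecreasing, start at zero, and satisfy
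\begin{equation}\label{flat}
\I{Y\ne0}\,\de L_\pm=0\,;\qquad\text{moreover,}\qquad \I{Y=0}\,\de\langle Y\rangle=0\,.
\end{equation}
See \cite[section 3.7]{KS}. Adding the formulae \eqref{tan} gives
$L^{|Y|}=L_++L_-$. We need nothing else about local time.

Besides It\^o's calculus, the proof of the main result uses two textbook facts.
An It\^o equation with Lipschitz coefficients has a strong solution, whose joint
law with the driving Brownian motion is the same on every probability space
\cite[section 5.2]{KS}. And by \textsc{Skorokhod}'s lemma
\cite[Lemma 3.6.14]{KS}, for continuous $w$ with $w(0)\ge0$ there is exactly one
continuous, nondecreasing $K$ with $K(0)=0$, $w+K\ge0$ and $\I{w+K>0}\,\de K=0$,
namely $K(t)=\max_{u\le t}w^-(u)$. We call $w+K$ the \emph{reflection} of $w$.

\section{Analysis}\label{secA}

\subsection{The Difference}

Put $y:=x_1-x_2$ and
\[
v_+:=(\rho,-\sigma)\,,\qquad v_-:=(\sigma,-\rho)\,,\qquad
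\xi_\pm(t):=v_\pm\cdot B(t)\mp\lambda t\,.
\]
We shall use only that $v_\pm$ are unit vectors and, in subsections \ref{secK}
and \ref{secE}, that $v_+\ne-v_-$. The latter holds because
$v_+\cdot v_-=2\rho\sigma\ge0$. Subtracting \eqref{X2} from \eqref{X1} gives
\begin{equation}\label{Y}
Y=y+N+(1-\zeta)L_+-(1-\eta)L_-\,,\qquad
N:=\int_0^{\,\cdot}\big(\I{Y>0}\,\de\xi_++\I{Y\le0}\,\de\xi_-\big)\,.
\end{equation}
Conversely, if $Y$ solves \eqref{Y}, the right-hand sides of \eqref{X1},
\eqref{X2} define processes with difference $Y$, hence a solution of the system.
\emph{It suffices, therefore, to study \eqref{Y}.}

A solution of \eqref{Y} has $\langle Y\rangle(t)=t$, so \eqref{flat} gives
\begin{equation}\label{null}
\int_0^\infty\I{Y(t)=0}\,\de t=0\,,\qquad\text{and thus}\qquad \I{Y=0}\,\de N=0\,.
\end{equation}
By \eqref{tan} we always have $\de Y=\I{Y\ne0}\,\de Y+\de L_+-\de L_-$. Hence, for
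a continuous semimartingale started at $y$, the equation \eqref{Y} says that
\[
\I{Y\ne0}\,\de Y-\de N=\eta\,\de L_--\zeta\,\de L_+\,.
\]
Multiplication by $\I{Y=0}$ annihilates the left side and leaves the right side
unchanged. So both sides vanish, and \emph{\eqref{Y} is equivalent to the pair of
conditions}
\begin{equation}\label{split}
\text{(a)}\quad \I{Y\ne0}\,\de Y=\de N\,,\qquad\qquad
\text{(b)}\quad \zeta L_+=\eta L_-\,.
\end{equation}
For a solution, \eqref{tan} now reads
\begin{equation}\label{pm}
\de Y^+=\I{Y>0}\,\de\xi_++\de L_+\,,\qquad \de Y^-=-\I{Y<0}\,\de\xi_-+\de L_-\,.
\end{equation}
We have not yet used \eqref{cond}. When it holds, (b) becomes
$(1-\alpha)L_+=\alpha L_-$.

\subsection{A Change of Scale}

Assume for the rest of this section that \eqref{cond} holds with $0<\alpha<1$.
Let
\[
Z:=(1-\alpha)Y^+-\alpha Y^-\,,\qquad z:=(1-\alpha)y^+-\alpha y^-\,.
\]
The processes $Y$ and $Z$ have the same sign, and $Y=Z^+/(1-\alpha)-Z^-/\alpha$,
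so each is a semimartingale if the other is. With
$k:=(1-\alpha)\I{Y>0}+\alpha\I{Y\le0}$, the formulae \eqref{tan} give
\begin{equation}\label{scale}
\de Z-k\,\de N=k\,\big(\I{Y\ne0}\,\de Y-\de N\big)+(1-\alpha)\,\de L_+-\alpha\,\de L_-\,.
\end{equation}
Thus \eqref{split} implies $\de Z=k\,\de N$. Conversely, let $\de Z=k\,\de N$.
Then $\de\langle Z\rangle=k^2\,\de t$ with $k>0$, so \eqref{null} holds by
\eqref{flat} applied to $Z$. Multiplying \eqref{scale} by $\I{Y=0}$ gives (b),
and (a) follows.

Written out, $\de Z=k\,\de N$ is the It\^o equation
\begin{equation}\label{Z}
Z(t)=z+\lambda\int_0^t\big(\alpha-\theta(u)\big)\,\de u+\int_0^t\s\big(\theta(u)\big)\cdot\de B(u)
\end{equation}
with $\theta=\I{Z>0}$, where $\s$ is the affine function
\[
\s(a):=a\,(1-\alpha)\,v_++(1-a)\,\alpha\,v_-\,,\qquad 0\le a\le1\,.
\]
We call such a $Z$ an \emph{exact solution}. We have shown that exact solutions
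correspond one-to-one to solutions of \eqref{Y}. Since $v_+\ne-v_-$, the function
$\s$ does not vanish on $[0,1]$. So there is a constant $m>0$ with
\begin{equation}\label{m}
m\le|\s(a)|\le1\,,\qquad|\s(a)-\s(a')|\le1\,,\qquad 0\le a,a'\le1\,.
\end{equation}

\subsection{The Basic Estimate}\label{secK}

For $\ep>0$, call $Z$ an \emph{$\ep$-solution} if it satisfies \eqref{Z} for some
progressively measurable $\theta$ with
\[
\I{Z>\ep}\le\theta\le\I{Z>0}\,.
\]
An exact solution is an $\ep$-solution for every $\ep$. Every $\ep$-solution
satisfies
\begin{equation}\label{mom}
\E\,|Z(t)-z|\le\sqrt t+\lambda t\,.
\end{equation}

\begin{prop}\label{key}
Any two $\ep$-solutions $Z_1$, $Z_2$ driven by the same Brownian motion satisfy
\begin{equation}\label{est}
\E\,|Z_1(t)-Z_2(t)|\le\sqrt\ep+\frac{C(t)}{\log(1+\ep^{-1/2})}\,,\qquad 0\le t<\infty\,,
\end{equation}
where $C(t):=\lambda t+12\,m^{-2}\big(\sqrt t+2\lambda t\big)$.
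\end{prop}

\begin{proof}
Write $D:=Z_1-Z_2$ and $\s_i:=\s(\theta_i)$. We apply It\^o's formula twice.

\medskip\noindent$\bullet$
First, to the Euclidean norm
\[
R:=\big(\ep^2+Z_1^2+H^2\big)^{1/2}\,,\qquad\text{where}\quad H:=\ep-Z_2\,.
\]
The stochastic integral has a bounded integrand, the first-order drift is at
most $2\lambda$ in absolute value, and the second-order drift is
\[
J:=\frac{|\s_1|^2+|\s_2|^2}{2R}-\frac{|Z_1\s_1-H\s_2|^2}{2R^3}
=\frac{\ep^2\big(|\s_1|^2+|\s_2|^2\big)+|H\s_1+Z_1\s_2|^2}{2R^3}\ge0\,.
\]
Since $R(t)-R(0)\le|Z_1(t)-z|+|Z_2(t)-z|$, we get from \eqref{mom} that
$\E\int_0^tJ\,\de u\le2\sqrt t+4\lambda t$.

Suppose that $\theta_1\ne\theta_2$ and $D\ge0$. Then $Z_1>0$, for otherwise
$\theta_1=\theta_2=0$; and $H\ge0$, for otherwise $\theta_1=\theta_2=1$. These
two nonnegative numbers add up to $\ep+D$. Because $\s$ is affine,
$H\s_1+Z_1\s_2=(\ep+D)\,\s(a)$ for some $a\in[0,1]$. Also $R^2\le2(\ep+D)^2$.
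Hence, by \eqref{m},
\[
J\ge\frac{m^2(\ep+D)^2}{2^{5/2}(\ep+D)^3}\ge\frac{m^2}{6\,(\ep+D)}
\qquad\text{on }\{\theta_1\ne\theta_2\,,\ D\ge0\}\,.
\]
We integrate, and add the corresponding bound with $Z_1$ and $Z_2$ interchanged:
\begin{equation}\label{occ}
\E\int_0^t\frac{\I{\theta_1\ne\theta_2}}{\ep+|D|}\,\de u\le\frac{24}{m^2}\big(\sqrt t+2\lambda t\big)\,.
\end{equation}

\medskip\noindent$\bullet$
Secondly, to $\varphi(D)$, where $\varphi(x):=\int_0^{|x|}\log(1+r/\ep)\,\de r$.
This function is of class $C^2$, with $\varphi''(x)=1/(\ep+|x|)$ and
$|\varphi'(x)|\le|x|/\ep$. The stochastic integral is thus a martingale, and
\[
\E\,\varphi(D(t))=\E\int_0^t\Big[-\lambda\,\varphi'(D)\,(\theta_1-\theta_2)
+\frac{|\s_1-\s_2|^2}{2\,(\ep+|D|)}\Big]\,\de u\,.
\]
If $D>\ep$, then $Z_1>\ep$ or $Z_2<0$, so $\theta_1\ge\theta_2$ and the first
term in the bracket is nonpositive. By symmetry it is also nonpositive if
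$D<-\ep$. If $|D|\le\ep$, it is at most $\lambda\log2\le\lambda$. In the second
term, $|\s_1-\s_2|^2\le\I{\theta_1\ne\theta_2}$. So \eqref{occ} gives
$\E\,\varphi(D(t))\le C(t)$, and \eqref{est} follows from
$\varphi(x)\ge(|x|-\sqrt\ep\,)\log(1+\ep^{-1/2})$.
\end{proof}

\section{Synthesis}\label{secS}

Let $B$ be a planar Brownian motion on an arbitrary filtered probability space,
and assume \eqref{cond}. We show that \eqref{Y} has exactly one solution, that
this solution is $\mathbf F^B$-adapted, and that the law of $(Y,B)$ does not
depend on the space.

\subsection{The Case $0<\alpha<1$}\label{secE}

Letting $\ep\downarrow0$ in \eqref{est} shows that there is at most one exact
solution.

To construct one, let $Z_n$ be the strong solution of the Lipschitz equation
obtained from \eqref{Z} by taking $\theta_n=\min(1,nZ_n^+)$. It is an
$\ep$-solution for all $\ep\ge1/n$. By \eqref{est}, the sequence $(Z_n)$ is Cauchy
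in $L^1([0,T]\times\Omega)$ for every $T$. A subsequence therefore converges
$\de t\otimes\de\p$-a.e.\ to an $\mathbf F^B$-progressively measurable process
$Z_*$.

This limit spends no time at the origin. Indeed, $(\delta^2+x^2)^{1/2}$ is a
convex, $1$-Lipschitz function of $x$, with second derivative at least
$1/(3\delta)$ on $(-\delta,\delta)$. So It\^o's formula, \eqref{m} and
\eqref{mom} give
\[
\E\int_0^t\I{|Z_n|<\delta}\,\de u\le\frac{6\,\delta}{m^2}\big(\sqrt t+2\lambda t\big)\,.
\]
By Fatou's lemma the same bound holds for $Z_*$, and we let $\delta\downarrow0$.

Consequently $\theta_n\to\theta:=\I{Z_*>0}$ a.e.\ along the subsequence. Define
$Z$ as the right-hand side of \eqref{Z} with this $\theta$. By bounded
convergence and the It\^o isometry, $Z_n(t)\to Z(t)$ in $L^2$ along the
subsequence, for every $t$. Hence $Z=Z_*$ and $\theta=\I{Z>0}$ a.e., so $Z$ is an
$\mathbf F^B$-adapted exact solution. The finite-dimensional distributions of
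$(Z,B)$ are, by \eqref{est}, the limits of those of $(Z_n,B)$, so they do not
depend on the space.

\subsection{Perfect Reflection}\label{secR}

Let $\alpha=1$, so that (b) in \eqref{split} reads $L_-\equiv0$. The stopping
time $\tau:=\inf\{t\ge0:y+\xi_-(t)\ge0\}$ is finite, because $\xi_-$ has positive
drift. By (a), a solution $Y$ coincides with $y+\xi_-$ until it first enters
$[0,\infty)$, which it therefore does at time $\tau$. By \eqref{pm}, $Y^-$ is a
nonnegative supermartingale, so it stays at zero after $\tau$. Now \eqref{null},
\eqref{pm} and \textsc{Skorokhod}'s lemma show that
\begin{equation}\label{refl}
\begin{gathered}
Y=y+\xi_-\ \text{ on }[0,\tau]\,,\\
Y(\tau+\cdot)\ \text{ is the reflection of }\ y^++\xi_+(\tau+\cdot)-\xi_+(\tau)\,.
\end{gathered}
\end{equation}
This determines $Y$ as a fixed, nonanticipating functional of $B$.

Conversely, the process \eqref{refl} has $\langle Y\rangle(t)=t$, so it satisfies
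\eqref{null}. Its reflection term is flat off $\{Y=0\}$, so it satisfies (a),
hence \eqref{pm}. Comparing \eqref{pm} with $Y^-=y^--\xi_-(\cdot\wedge\tau)$
gives $L_-\equiv0$, which is (b).

The case $\alpha=0$ reduces to this one upon replacing $(Y,\xi_+,\xi_-)$ by
$(-Y,-\xi_-,-\xi_+)$. This interchanges $L_+$ and $L_-$, and by \eqref{null} the
convention at $Y=0$ is immaterial.

\subsection{Weak and Strong Solutions}

\begin{thm}\label{main}
Assume \eqref{cond}. For every starting point, and on every filtered probability
space carrying a planar Brownian motion $B$, the system \eqref{X1}, \eqref{X2}
has exactly one solution $X$. This solution is strong, and the law of $(X,B)$
does not depend on the space; in particular, the system is well posed. If
$\rho\sigma>0$, then $\mathbf F^X=\mathbf F^B$.

The same conclusions hold if the local time terms in the equation for $X_i$ are
replaced by $\kappa_i\,\de L^{|Y|}$, where $\kappa_1=\alpha-\beta/2$,
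$\kappa_2=1-\alpha-\beta/2$ and $\beta\in\R$.
\end{thm}

\begin{proof}
Existence, uniqueness, adaptedness and uniqueness of the joint law have just
been proved for $Y$. They pass to $X$, which \eqref{tan} and \eqref{X1},
\eqref{X2} express in terms of $(Y,B)$ by integration. The same formulae show
that the martingale part of $X_i$ is $\mathbf F^X$-adapted. If $\rho\sigma>0$, we
recover $B_i$ by integrating the reciprocal of the dispersion against it.
Finally, since $L^{|Y|}=L_++L_-$, the modified system is the special case
$\zeta_i=\eta_i=1-2\kappa_i$, for which $\zeta=2(1-\alpha)$ and $\eta=2\alpha$.
\end{proof}

\begin{prop}\label{nec}
The conditions \eqref{cond} are necessary for well-posedness. They fail exactly
when $\zeta\eta<0$, in which case there is no solution, or when $\zeta=\eta=0$,
in which case uniqueness in distribution fails.
\end{prop}

\begin{proof}
The conditions \eqref{cond} say that $\zeta\eta\ge0$ and
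$(\zeta,\eta)\ne(0,0)$. If $\zeta\eta<0$, then (b) in \eqref{split} forces
$L_+\equiv L_-\equiv0$. Adding the equations \eqref{pm} and using \eqref{null}, we
get $\E|Y(t)|=|y|-\lambda t$, which is impossible for large $t$.

If $\zeta=\eta=0$, then (b) is void, so both processes constructed in subsection
\ref{secR} solve \eqref{Y}. One is eventually nonnegative and the other
eventually nonpositive. In view of \eqref{null}, their laws differ.
\end{proof}

\begin{rem}\label{remF}
The identity $\mathbf F^X=\mathbf F^B$ is stated in \cite[Theorem 4.2]{FIK}
without the proviso $\rho\sigma>0$, but the proviso is needed. Suppose that
$\rho\sigma=0$, and reverse the sign of $\de B_i$ whenever particle $i$ has zero
dispersion. This produces a planar Brownian motion $B'$ that drives the same
$X$, so $(X,B')$ and $(X,B)$ have the same law. If $B(t)$ were a function of $X$,
we would have $B'(t)=B(t)$. But $\E|B'(t)-B(t)|^2=4t$.
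\end{rem}

\section{Auxiliary Systems}\label{secX}

Two further systems are considered in \cite[subsection 3.3]{FIK}. They are
driven by planar Brownian motions $W$ and $V$, and arise from \eqref{X1},
\eqref{X2} by substituting for $(\de B_1,\de B_2)$ as in the table below. The
difference $Y$ again satisfies \eqref{Y}, with $W$ or $V$ in place of $B$ and with
the unit vectors shown in the last column.
\[
\begin{array}{c|c|c|c}
&\text{on }\{Y>0\}&\text{on }\{Y\le0\}&\\ \hline
W\text{-system}&(\de W_1,-\de W_2)&(\de W_2,-\de W_1)&v_+=v_-=(\rho,\sigma)\\
V\text{-system}&(\de V_1,\de V_2)&(\de V_2,\de V_1)&v_+=-v_-=(\rho,-\sigma)
\end{array}
\]

\begin{thm}\label{aux}
Under \eqref{cond}, both systems are well posed. The $W$-system has a pathwise
unique, strong solution. The $V$-system has one if $\alpha\in\{0,1\}$, and has no
strong solution if $0<\alpha<1$.
\end{thm}

The last assertion reflects the well-known weakness of the skew \textsc{Tanaka}
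equation (cf.\ \cite[section 2]{IK}). We include a direct proof.

\begin{proof}
The substitutions are orthogonal. By \textsc{L\'evy}'s characterization of
Brownian motion, they turn weak solutions of any one of the three systems into
weak solutions of the others, with the same $X$. So well-posedness follows from
Theorem \ref{main}. Subsection \ref{secR} applies to both systems, and
subsection \ref{secE} to the $W$-system. This proves the assertions of strong
solvability and pathwise uniqueness.

Now let $Y$ come from a solution of the $V$-system with $0<\alpha<1$, and write
$\xi:=\xi_+=-\xi_-$. By \eqref{pm},
\[
\de Y^\pm=\I{\pm Y>0}\,\de\xi+\de L_\pm\,,
\]
so $|Y|$ is the reflection of $|y|+\xi$. In particular the first zero $\tau_0$ of
$Y$ is finite, and $\max_{t\le T}|Y(t)|$ has all exponential moments. Fix $T>0$
and a step function $f:[0,T]\to\R^2$, and let $\Q$ have density
\begin{equation}\label{dens}
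\exp\Big(\int_0^Tf\cdot\de V-\frac12\int_0^T|f|^2\,\de t\Big)
\end{equation}
with respect to $\p$. Under $\Q$, the process $\xi$ is a Brownian motion with a
deterministic, piecewise constant drift. Consider the signed measures
\[
\mu_t(\de r):=(1-\alpha)\,\Q\big(\tau_0\le t,\ Y(t)\in\de r\big)
-\alpha\,\Q\big(\tau_0\le t,\ -Y(t)\in\de r\big)
\]
on $(0,\infty)$. Clearly $\mu_0=0$. We claim that $\mu_T=0$.

Suppose that $\mu_{t_0}=0$ and that the drift equals $c$ on $(t_0,t_1)$. For
$q\in\R$, the function $\psi(r):=e^{-cr}\sin(qr)$ satisfies $\psi(0)=0$ and
$\frac12\psi''+c\psi'=-\frac12(c^2+q^2)\psi$. By It\^o's formula,
\[
M(t):=e^{(c^2+q^2)t/2}\,\big[(1-\alpha)\,\psi(Y^+(t))-\alpha\,\psi(Y^-(t))\big]
\]
is a $\Q$-martingale on $[t_0,t_1]$, since the local time terms cancel by (b) in
\eqref{split}. Because $M(\tau_0)=0$, the process $M(t)\I{\tau_0\le t}$ is a
$\Q$-martingale there too. Hence $\int e^{-cr}\sin(qr)\,\mu_{t_1}(\de r)=0$ for
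all $q$. A finite signed measure on $(0,\infty)$ is determined by its sine
transform, so $\mu_{t_1}=0$. The claim follows in finitely many steps.

We conclude that $\E^{\Q}\big[Z(T)\I{\tau_0\le T}\big]=\int r\,\mu_T(\de r)=0$ for
every $f$. The variables \eqref{dens} span a dense subspace of
$L^2(\mathfrak F^V(T))$; see \cite[Lemma V.3.1]{RY}. If the solution were
strong, we would thus have $Z(T)\I{\tau_0\le T}=0$ a.s.\ for every $T$. Then $Y$
would vanish after $\tau_0$, contradicting \eqref{null}.
\end{proof}

\begin{rem}\label{remV}
In \cite[Theorem 4.1]{FIK} the absence of a strong solution to the $V$-system is
stated without excluding $\alpha\in\{0,1\}$. For these two values, \eqref{refl}
and its mirror image provide one.
\end{rem}

\end{document}
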